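\documentclass[a4paper,11pt]{article}
\usepackage[a4paper]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{theointro}{Theorem}
\newtheorem{corintro}[theointro]{Corollary}

\newcommand{\Map}{\mathrm{Map}}
\newcommand{\PMap}{\mathrm{PMap}}
\newcommand{\Homeo}{\mathrm{Homeo}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\bbX}{\mathbb{X}}
\newcommand{\bbY}{\mathbb{Y}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\bbN}{\mathbb{N}}
\newcommand{\calh}{\mathcal{H}}

\title{Hyperbolic actions of big mapping class groups:\\ automatic continuity and localization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study actions of mapping class groups of infinite-type surfaces on hyperbolic spaces, with no tameness, generation or continuity assumption.

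Let $\Sigma$ be any connected orientable surface of infinite type. We prove that the abstract group $\Map(\Sigma)$ has a nonelementary action on a hyperbolic space with a WWPD element if and only if $\Sigma$ contains a nondisplaceable subsurface of finite type. This is an unconditional converse to a construction of Horbez, Qing and Rafi. It rests on a general theorem: in a completely metrizable group, the stabilizer of the axis of a WWPD element is always open.

We also show that every nonelementary action of $\Map(\Sigma)$ comes from one of three places: a nondisplaceable subsurface of finite type, the germs at a single fixed end, or the space of ends. The third is excluded when the maximal ends are stable. For these surfaces, we determine when $\Map(\Sigma)$ has an acylindrically hyperbolic quotient.
\end{abstract}

\section*{Introduction}

Throughout the paper, $\Sigma$ is a connected orientable surface of infinite type. We consider two questions about isometric actions of $\Map(\Sigma)$ on hyperbolic spaces, allowing these actions to be discontinuous. Do they still detect the nondisplaceable subsurfaces of $\Sigma$? And given one such action, which part of $\Sigma$ does it come from?

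\subsection*{WWPD elements detect nondisplaceable subsurfaces}

For surfaces of finite type, the basic hyperbolic space is the curve graph \cite{MM}. In infinite type, the subject starts with Bavard's work on the ray graph \cite{Bav}. Mann and Rafi \cite{MR} then introduced \emph{nondisplaceable} subsurfaces, those which meet all their images under homeomorphisms of $\Sigma$.

The main theorem of Horbez, Qing and Rafi \cite[Theorem~1]{HQR} has two parts. First, a nondisplaceable subsurface of finite type gives rise to a continuous nonelementary action of $\Map(\Sigma)$ on a hyperbolic space $\bbX$, and this action has \emph{WWPD elements}. These are the loxodromic elements whose pair of fixed points has a discrete orbit in the space of pairs of distinct points of $\partial\bbX$. Second, in the absence of such a subsurface there is no nonelementary action, under three hypotheses: the endspace is tame, $\Map(\Sigma)$ is generated by a coarsely bounded set, and the action is continuous.

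For coarsely boundedly generated groups much more is now known; in particular Bar-Natan and Verberne \cite{BV} determined which ones are themselves hyperbolic. Continuity is a hypothesis of a different nature. For telescoping surfaces, Vlamis \cite{Vla} proved that all isometric actions have bounded orbits. But many big mapping class groups have discontinuous homomorphisms to $\mathbb{Q}$ \cite{Dom,BDR}, so one cannot remove this hypothesis by appealing to the automatic continuity property. We show that the first part of the theorem of Horbez, Qing and Rafi nevertheless has a converse which needs none of the three hypotheses.

\begin{theointro}\label{thm:main}
Let $\Sigma$ be a connected orientable surface of infinite type. The following are equivalent.
\begin{enumerate}
\item There is a nondisplaceable subsurface of finite type in $\Sigma$.
\item The abstract group $\Map(\Sigma)$ has a nonelementary isometric action on a hyperbolic space with a WWPD element.
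\item The group $\Map(\Sigma)$ has a continuous nonelementary isometric action on a hyperbolic space.
\end{enumerate}
\end{theointro}

That the first condition implies the other two is due to \cite{HQR}. The main tool for dealing with the second condition has nothing to do with surfaces.

\begin{theointro}\label{thm:ac}
Let $G$ be a completely metrizable topological group, acting by isometries (not assumed to depend continuously on $G$) on a hyperbolic space. If $g\in G$ is WWPD, then the stabilizer of its pair of fixed points $\{g^-,g^+\}$ is open. If in addition the action is nonelementary, then some open subgroup of $G$ has bounded orbits.
\end{theointro}

For example, a connected Polish group has no nonelementary action with a WWPD element. The closest earlier result is due to Bogopolski and Corson \cite{BC}, who treated acylindrical actions. There, stabilizers of axes are virtually cyclic, whereas in the actions of \cite{HQR} they are uncountable. Our proof counts the ascents and descents in the sequence of large projections between two translates of the axis. This produces a homogeneous quasimorphism with \emph{integer} values, and an argument in the spirit of Dudley \cite{Dud} shows that it is locally constant. We then recover the stabilizer of the axis from this quasimorphism.

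Let us see how Theorem~\ref{thm:ac} is used on the Loch Ness monster surface. Suppose that its mapping class group acts nonelementarily with a WWPD element. Every finite set of compactly supported classes commutes with one of its conjugates, which forces the subgroup of compactly supported classes to have bounded orbits. This subgroup is dense, so its product with the open subgroup from Theorem~\ref{thm:ac} is the whole group. All orbits are then bounded, a contradiction.

\subsection*{Where hyperbolic actions come from}

For a general surface, the density argument is replaced by a description of all nonelementary actions. It applies whether or not $\Sigma$ has nondisplaceable subsurfaces. We write $\PMap(\Sigma)$ for the subgroup that fixes every end, and we call an action \emph{coarsely continuous} if some neighborhood of the identity has bounded orbits. Continuous actions are coarsely continuous.

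\begin{theointro}\label{thm:loc}
Let $\Sigma$ be a connected orientable surface of infinite type. Every nonelementary isometric action of the abstract group $\Map(\Sigma)$ on a hyperbolic space is of exactly one of the following types.
\begin{enumerate}
\item \emph{Subsurface type.} There is a connected nondisplaceable subsurface $K$ of finite type such that the classes supported on $K$ act nonelementarily, and the classes which are the identity on $K$ have bounded orbits.
\item \emph{Germ type.} The group $\PMap(\Sigma)$ acts nonelementarily, and there is an end $x$ such that the group of classes which are the identity near $x$ has bounded orbits.
\item \emph{Endspace type.} The group $\PMap(\Sigma)$ has bounded orbits.
\end{enumerate}
Actions of subsurface type are coarsely continuous. Actions of germ type are not, and their end $x$ is unique and fixed by $\Map(\Sigma)$. If all maximal ends of $\Sigma$ are stable, then there is no action of endspace type.
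\end{theointro}

A normal subgroup with bounded orbits fixes the limit set pointwise. So in the last two types, the action on the limit set factors through the germs at $x$ and through the action on the ends, respectively.

Maximal ends are stable for every tame surface, by definition, and for every surface without a nondisplaceable subsurface of finite type, by Lemma~\ref{lem:stable}. For all these surfaces, a nonelementary action which is continuous or has a WWPD element is therefore itself carried by a nondisplaceable subsurface. Theorem~\ref{thm:loc} also reduces the question on arbitrary discontinuous actions raised in \cite[Remark~4.2]{HQR} to the germs at one fixed end. We do not address here which surfaces have actions of germ or endspace type.

\subsection*{Applications to quotients and to trees}

Big mapping class groups are never acylindrically hyperbolic \cite{BG}, but their quotients can be. Our first application says when the WWPD elements of Theorem~\ref{thm:main} can be taken to be WPD modulo the kernel of the action. Quotients are taken in the category of abstract groups.

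\begin{corintro}\label{cor:ah}
Assume that all maximal ends of $\Sigma$ are stable. Then $\Map(\Sigma)$ has an acylindrically hyperbolic quotient if and only if $\Sigma$ has finite positive genus, or $\Sigma$ is planar and at least four of its ends have a finite orbit.
\end{corintro}

The second application is an infinite-type counterpart of a theorem of Culler and Vogtmann \cite{CV}. It fails in genus one, where $\Map(\Sigma)$ surjects onto $\mathrm{SL}_2(\bbZ)$.

\begin{corintro}\label{cor:tree}
Assume that the genus of $\Sigma$ is at least two, possibly infinite. In every nonelementary action of the abstract group $\Map(\Sigma)$ on a simplicial tree, $\PMap(\Sigma)$ fixes a point. If all maximal ends of $\Sigma$ are stable, there is no such action.
\end{corintro}

\paragraph*{Organization of the paper.}
Section~\ref{sec:background} contains preliminaries on ends and on hyperbolic actions. Theorem~\ref{thm:ac} is proved in Section~\ref{sec:ac}. In Section~\ref{sec:loc} we divide actions into three types. In Section~\ref{sec:ends} we exclude the third type when maximal ends are stable, and finish proving Theorems~\ref{thm:main} and~\ref{thm:loc}. The corollaries are proved in Section~\ref{sec:app}.

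\setcounter{tocdepth}{2}
\tableofcontents

\section{General background}\label{sec:background}

\subsection{Surfaces and their ends}

The group $\Map(\Sigma)$ of isotopy classes of orientation-preserving homeomorphisms is Polish. A basis of identity neighborhoods is given by the subgroups of classes which are the identity on $K$, where $K$ ranges over the compact subsurfaces, or over those of finite type.

Let $E$ be the space of ends of $\Sigma$, let $E^g\subseteq E$ be the set of nonplanar ends, and let $\calh=\Homeo(E,E^g)$. For a region $S\subseteq\Sigma$ with compact boundary, $E(S)\subseteq E$ denotes its clopen set of ends. We use the following consequences of the classification of surfaces \cite{Ric}. The homomorphism $\Map(\Sigma)\to\calh$ is onto. Every clopen subset of $E$ is the set of ends of one side of a separating curve. Every end has a basis of neighborhoods in $\Sigma$ each bounded by a single curve.

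A \emph{copy} of a clopen set $U\subseteq E$ is a clopen set $U'\subseteq E$ such that $(U',U'\cap E^g)$ is homeomorphic to $(U,U\cap E^g)$. If $U$ and $U'$ are disjoint, such a homeomorphism and its inverse define an element of $\calh$ supported on $U\cup U'$, which we call a \emph{swap}. By swapping small neighborhoods, one sees that corresponding points of any two copies are in the same $\calh$-orbit. Let $F\subseteq E$ be the set of ends with finite orbit. Then a copy of a set disjoint from $F$ is disjoint from $F$.

Following \cite{MR}, an end is \emph{maximal} if its orbit closure is a minimal nonempty closed invariant set. Every orbit closure contains a maximal end, and all points of $F$ are maximal. An infinite minimal set has no isolated point, so a maximal end outside $F$ is an accumulation point of its own orbit. An end $x$ is \emph{stable} if it has a clopen neighborhood $V$, also called stable, such that every neighborhood of $x$ contains a copy of $V$.

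\begin{lemma}\label{lem:displace}
Assume that all maximal ends are stable. There is a finite set $T\subseteq E$, containing $F$, such that every clopen set $A\subseteq E\setminus T$ has a copy disjoint from $A$.
\end{lemma}

\begin{proof}
Every orbit enters a stable neighborhood of some maximal end. By compactness, there are clopen sets $U_1,\dots,U_k$ covering $E$ and maximal ends $y_1,\dots,y_k$ such that every neighborhood of $y_i$ contains a copy of $U_i$. If $z\in F\cap U_i$, then $y_i$ lies in the finite orbit of $z$. Hence $F$ is finite. Let $T=F\cup\{y_1,\dots,y_k\}$.

Partition $A$ into clopen sets $A_i\subseteq U_i$. Every neighborhood of $y_i$ contains a copy of $A_i$ that avoids $y_i$. This is automatic if $y_i\in F$; otherwise, place the copy near another point of the orbit of $y_i$. So we can successively choose copies of $A_1,\dots,A_k$, each disjoint from $T$, from $A$ and from the previous ones. Their union is the required copy.
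\end{proof}

\subsection{Nondisplaceable subsurfaces}

A connected subsurface $K$ is \emph{displaceable} if $f(K)\cap K=\emptyset$ for some homeomorphism $f$ of $\Sigma$. We may take $f$ to preserve the orientation, because by the classification of surfaces some orientation-reversing homeomorphism preserves $K$. The next lemma is close to results of \cite[Section~4]{MR}. It is the reason why Theorem~\ref{thm:main} needs no tameness assumption.

\begin{lemma}\label{lem:stable}
If $\Sigma$ has no nondisplaceable subsurface of finite type, then all its maximal ends are stable.
\end{lemma}

\begin{proof}
Exhaust $\Sigma$ by compact connected subsurfaces $K_n$ with no relatively compact complementary component, and let $f_n$ displace $K_n$. Let $V_n$ and $V'_n$ be the components of $\Sigma\setminus K_n$ that contain $f_n(K_n)$ and $f_n^{-1}(K_n)$. The set $f_n(\Sigma\setminus V'_n)$ is connected, contains $f_n(K_n)$ and avoids $K_n$, so it lies in $V_n$. Along a subsequence, $E(V_n)$ and $E(V'_n)$ converge to points $x$ and $x'$. Then $f_n\to x$ uniformly on compact subsets of $E\setminus\{x'\}$, and $f_n^{-1}\to x'$ uniformly on compact subsets of $E\setminus\{x\}$. After composing the $f_n$ with a fixed homeomorphism, we can assume that either $x\neq x'$, or $x=x'$ is fixed by $\calh$.

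In the first case the convergence shows that $x$ and $x'$ are stable. In the second case, let $U\subseteq E\setminus\{x\}$ be clopen in $E$. The sets $f_n(U)$ avoid $x$ and converge to it, so there are pairwise disjoint copies $U=U_0,U_1,\dots$ converging to $x$. Sending each $U_i$ to $U_{i+1}$, and fixing all other points, shows that $E\setminus U$ is a copy of $E$. So $x$ is again stable.

Let $z\neq x'$ be a maximal end, and let $V$ be a stable neighborhood of $x$. Since $f_n(z)\to x$, some clopen neighborhood of $z$ has a copy in $V$. By maximality $z$ lies in the orbit closure of $x$, so every neighborhood of $z$ contains a copy of $V$. Hence $z$ is stable.
\end{proof}

\subsection{Hyperbolic actions}

Let a group $G$ act by isometries on a geodesic hyperbolic space $\bbX$ with basepoint $o$. A subset $A\subseteq G$ is \emph{bounded} if $Ao$ is bounded; finite products of bounded subsets are bounded. A subgroup $A$ is \emph{nonelementary} if it contains two independent loxodromic elements, and \emph{elementary} otherwise. We write $\Lambda(A)$ for its limit set, and $\Phi(A)$ for the set of points of $\partial\bbX$ with finite $A$-orbit.

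We use the following standard facts, see \cite[Proposition~3.1]{CCMT} and \cite[Section~7.4]{DSU}. If $A$ is unbounded and elementary, then $\Phi(A)$ has one or two points. If $A$ is nonelementary, then $\Phi(A)$ is empty and $\Lambda(A)$ is infinite; moreover the pairs of fixed points of loxodromic elements are dense in $\Lambda(A)^2$, and every nonelementary normal subgroup of $A$ has limit set $\Lambda(A)$. In particular, $A$ is bounded whenever $|\Phi(A)|\ge3$.

\begin{lemma}\label{lem:hyp}
Assume that $G$ is nonelementary. Let $R$ be the kernel of its action on $\Lambda(G)$, and let $N$ be a nonelementary normal subgroup of $G$.
\begin{enumerate}
\item The group $R$ is bounded. A normal subgroup of $N$ is either contained in $R$, or nonelementary with limit set $\Lambda(G)$.
\item An element that commutes modulo $R$ with a subgroup $A$ fixes $\Lambda(A)$ pointwise. Hence two nonelementary subgroups never commute modulo $R$.
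\item If $N_1,N_2$ are nonelementary normal subgroups of $N$, then so are $[N_1,N_2]$ and $N_1\cap N_2$.
\end{enumerate}
\end{lemma}

\begin{proof}
The group $R$ is bounded because $\Phi(R)$ is infinite. We have $d(hao,ao)=d(a^{-1}hao,o)$, so an element $h$ fixes $\Lambda(A)$ pointwise as soon as its $A$-conjugates form a bounded set. This gives the second assertion. It also shows that a bounded normal subgroup $M$ of $N$ fixes $\Lambda(N)=\Lambda(G)$ pointwise. If $M$ were unbounded and elementary, then $\Phi(M)$ would be a finite nonempty $N$-invariant set, which is impossible. This gives the first assertion. The third follows, since $[N_1,N_2]\subseteq N_1\cap N_2$ is not contained in $R$.
\end{proof}

\section{WWPD elements and automatic continuity}\label{sec:ac}

In this section we prove Theorem~\ref{thm:ac}. Let $G$ act on $\bbX$, let $g\in G$ be WWPD, and let $\bbY$ be the orbit of the unordered pair $O=\{g^-,g^+\}$. If $\bbY=\{O\}$ there is nothing to prove, so we assume that $|\bbY|\geq2$.

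\subsection{Review on standard paths}

For $Y\in\bbY$, let $A_Y$ be the union of all quasigeodesic lines, with suitable fixed constants, that join the two points of $Y$. Let $\pi_Y(X)$ be the coarse closest point projection of $A_X$ to $A_Y$. The WWPD property is equivalent to a uniform bound on the diameters of the sets $\pi_Y(X)$ with $X\neq Y$ \cite[Proposition~2.3]{HM}.

It is then standard that the functions $\diam(\pi_Y(X)\cup\pi_Y(Z))$ satisfy the projection axioms of \cite{BBF}; compare \cite[Section~2]{BBF2}. Indeed, when this diameter is large, every geodesic from $A_Z$ to $A_X$ has a long segment close to $A_Y$. On a fixed geodesic these segments have bounded overlaps, so there are finitely many such $Y$. Using an almost shortest geodesic from a point of $A_Z$ to $A_X$, one also sees that $\pi_X(Y)$ and $\pi_X(Z)$ are uniformly close.

By a theorem of Bestvina, Bromberg, Fujiwara and Sisto \cite[Theorem~4.1]{BBFS}, these functions can be changed by a uniformly bounded amount into $G$-invariant functions $d_Y(X,Z)$, defined for $X,Z\ne Y$, with the following properties for some $\theta>0$. They are symmetric and satisfy the triangle inequality; one has $d_Y(X,X)\le\theta$; for given $X,Z$, only finitely many $Y$ satisfy $d_Y(X,Z)>\theta$; and
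\begin{equation}\label{eq:strong}
d_Y(X,Z)>\theta\quad\Longrightarrow\quad d_Z(X,W)=d_Z(Y,W)\ \text{ for all }W\neq Z.
\end{equation}

Let $\kappa=3\theta$. For $X\neq Z$, the \emph{standard path} $[X,Z]$ is the sequence $X=Y_0,Y_1,\dots,Y_m=Z$ whose interior vertices are the $Y$ with $d_Y(X,Z)>\kappa$, where $Y$ precedes $Y'$ if $d_Y(X,Y')>\theta$. We write $|X,Z|=m$ and $|X,X|=0$, and we say that $X$ and $Z$ are \emph{adjacent} if $m=1$. The following facts are contained in \cite[Lemma~2.2, Proposition~2.3, Corollary~2.5 and Lemma~3.6]{BBFS}.
\begin{itemize}
\item[(S1)] The order is total, and $[Z,X]$ is the reverse of $[X,Z]$. For $i<j<k$ one has $d_{Y_j}(Y_i,Y_k)=d_{Y_j}(X,Z)$. We call this number the \emph{label} of $Y_j$.
\item[(S2)] If $Y$ is an interior vertex of $[X,Z]$, then $[X,Z]$ is the concatenation of $[X,Y]$ and $[Y,Z]$.
\item[(S3)] For distinct $X,Y,Z$, all but at most two vertices of $[X,Z]$ belong to $[X,Y]$ or $[Y,Z]$.
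\end{itemize}

Triangles of standard paths are tripods up to a bounded error. More precisely, each side is the concatenation of its maximal common segments with the two other sides, up to a gap or an overlap of uniformly bounded length. The gap is bounded by (S2) and (S3). To bound the overlap, suppose that $W$ and $W'$ are interior to all three sides, and that $W$ comes first when starting from $X$. Then $W'$ comes first both when starting from $Y$ and when starting from $Z$, which is absurd on $[Y,Z]$.

A \emph{chain} is a sequence $(Z_i)_{i\in\bbZ}$ with $Z_i\neq Z_{i+1}$ and $d_{Z_i}(Z_{i-1},Z_{i+1})>\kappa$ for all $i$. By \eqref{eq:strong} and induction on $k$, we have $d_{Z_{k-1}}(Z_i,Z_k)>\kappa$ for $k\geq i+2$. By (S2), the path $[Z_i,Z_k]$ is therefore the concatenation of the paths $[Z_j,Z_{j+1}]$ with $i\le j<k$.

\subsection{An integer-valued quasimorphism}

We use a variation on the counting quasimorphisms of Brooks \cite{Bro}. If $\ell_1,\dots,\ell_{m-1}$ are the successive labels of $[X,Z]$, let
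\[
c(X,Z)=\sum_{i=1}^{m-2}\sgn(\ell_{i+1}-\ell_i),
\]
and let $c(X,X)=0$. This function is $G$-invariant and antisymmetric, and $|c(X,Z)|\leq|X,Z|$. By (S1), a label only depends on the vertex and its two neighbors. So the contributions of the legs of a tripod cancel, and $c(X,Y)+c(Y,Z)+c(Z,X)$ is uniformly bounded. Hence
\[
\varphi(h)=\lim_{n\to\infty}\frac{c(X,h^nX)}{n}
\]
is a homogeneous quasimorphism on $G$, independent of $X\in\bbY$.

Suppose that $(Z_i)$ is a chain with $hZ_i=Z_{i+p}$ for all $i$, where $p\geq1$. The bi-infinite concatenation of the paths $[Z_i,Z_{i+1}]$ then has a periodic sequence of labels $(\ell_j)$, and
\begin{equation}\label{eq:period}
\varphi(h)=\sum_j\sgn(\ell_{j+1}-\ell_j),\quad\text{where $j$ runs over one period of $h$.}
\end{equation}

\begin{lemma}\label{lem:integer}
The quasimorphism $\varphi$ takes integer values.
\end{lemma}

\begin{proof}
Let $h\in G$. The function $|\cdot,\cdot|$ satisfies the triangle inequality up to an additive constant, so $\lambda=\lim|O,h^nO|/n$ exists. If $\lambda=0$ then $\varphi(h)=0$.

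Assume that $\lambda>0$, and let $p=h^n$ with $n$ large. We have $|O,pO|=\lambda n+o(n)$ and $|p^{-1}O,pO|=2\lambda n+o(n)$. By the description of triangles, $[p^{-1}O,pO]$ begins with all but $o(n)$ vertices of $[p^{-1}O,O]$, and ends with all but $o(n)$ vertices of $[O,pO]$. Let $Y$ be a middle vertex of $[O,pO]$, with predecessor $Y^-$ and successor $Y^+$. Then $p^{-1}Y,Y^-,Y$ appear in this order on $[p^{-1}O,pO]$, and $Y,Y^+,pY$ appear in this order on $[O,p^2O]$. By (S1) and \eqref{eq:strong},
\[
d_Y(p^{-1}Y,pY)=d_Y(Y^-,Y^+)>\kappa.
\]
So $(p^iY)_{i\in\bbZ}$ is a chain, and \eqref{eq:period} shows that $\varphi(h^n)\in\bbZ$ for all large $n$. Therefore $\varphi(h)=\varphi(h^{n+1})-\varphi(h^n)\in\bbZ$.
\end{proof}

Next we show that $\varphi$ detects adjacency. The set $A_O$ lies at finite Hausdorff distance from a $\langle g\rangle$-orbit. So $d_O(Z,g^nZ)$ is a bounded function of $Z\neq O$ for each $n$, and tends to infinity with $n$ uniformly in $Z$. We can thus fix $n_1,n_2,n_3,n_4$ such that
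\begin{equation}\label{eq:exponents}
2\kappa<d_O(W_1,g^{n_1}W_1)<d_O(W_2,g^{n_2}W_2)<d_O(W_3,g^{n_3}W_3)<d_O(W_4,g^{n_4}W_4)
\end{equation}
for all $W_1,\dots,W_4\neq O$.

\begin{lemma}\label{lem:adjacent}
Let $s,t$ be conjugates of $g$, with pairs of fixed points $Y,Z\in\bbY$. Then $\varphi(s^{n_1}t^{n_2}s^{n_3}t^{n_4})$ equals $2$ if $Y$ and $Z$ are adjacent, and $0$ otherwise.
\end{lemma}

\begin{proof}
Let $w=s^{n_1}t^{n_2}s^{n_3}t^{n_4}$. If $Y=Z$, then $w$ fixes $Y$ and $\varphi(w)=0$. Otherwise let
\[
Z_0=Y,\quad Z_1=s^{n_1}Z,\quad Z_2=s^{n_1}t^{n_2}Y,\quad Z_3=s^{n_1}t^{n_2}s^{n_3}Z,\quad Z_{i+4}=wZ_i.
\]
Note that $Z_{-1}=Z$. For $i=0,1,2,3$, the numbers $d_{Z_i}(Z_{i-1},Z_{i+1})$ are
\[
L_1=d_Y(Z,s^{n_1}Z),\quad L_2=d_Z(Y,t^{n_2}Y),\quad L_3=d_Y(Z,s^{n_3}Z),\quad L_4=d_Z(Y,t^{n_4}Y).
\]
By \eqref{eq:exponents} we have $\kappa<L_1<L_2<L_3<L_4$, so $(Z_i)$ is a chain. The paths $[Z_i,Z_{i+1}]$ are alternately translates of $[Y,Z]$ and of $[Z,Y]$. If $v$ is the word of labels of $[Y,Z]$ and $\bar v$ is its reverse, one period of labels reads
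\[
L_1\,v\,L_2\,\bar v\,L_3\,v\,L_4\,\bar v .
\]
If $v$ is empty, this cyclic word has three ascents and one descent, so $\varphi(w)=2$. Otherwise the contributions of $v$ and $\bar v$ cancel. Moreover each $L_i$ has the same letter on both sides, so the two signs involving it cancel as well, and $\varphi(w)=0$.
\end{proof}

\subsection{Continuity and proof of Theorem~\ref{thm:ac}}

The following lemma adapts Dudley's argument for homomorphisms \cite{Dud}.

\begin{lemma}\label{lem:dudley}
On a completely metrizable group $G$, every homogeneous quasimorphism $\psi\colon G\to\bbZ$ is locally constant.
\end{lemma}

\begin{proof}
Let $D$ be the defect of $\psi$, and fix a complete compatible metric on $G$. Suppose that $\psi$ is unbounded on every identity neighborhood. We inductively choose elements $a_n$ with $|\psi(a_n)|>D$, and then integers $k_n\geq|\psi(a_n)|+D+2$. Put $x_{n,n}=a_n$, and $x_{m,n}=a_m(x_{m+1,n})^{k_m}$ for $m<n$. As $a_n$ tends to $1$, the element $x_{m,n}$ tends to $x_{m,n-1}$. So we can choose $a_n$ such that these two elements are $2^{-n}$-close for all $m<n$.

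The limits $x_m=\lim_n x_{m,n}$ exist and satisfy $x_m=a_mx_{m+1}^{k_m}$. Hence
\[
|\psi(x_m)-\psi(a_m)-k_m\psi(x_{m+1})|\le D.
\]
If $\psi(x_{m+1})=0$, this gives $\psi(x_m)\neq0$. If $|\psi(x_{m+1})|\geq1$, it gives $|\psi(x_m)|\geq2|\psi(x_{m+1})|$. So $|\psi(x_m)|$ is a strictly decreasing sequence of nonnegative integers, which is absurd.

Thus $|\psi|\le B$ on some identity neighborhood $V$. Fix $n>B+D$ and $h\in G$. If $h'$ is close enough to $h$, then $h^{-n}(h')^n\in V$, so $n|\psi(h')-\psi(h)|\leq B+D$ and $\psi(h')=\psi(h)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ac}]
Let $Z$ be the second vertex of a standard path starting at $O$, and let $Z'=g^{n_1}Z$. Both are adjacent to $O$, and $d_O(Z,Z')>2\kappa$. Consider
\[
\Omega=\{h\in G\mid hO\text{ is adjacent to both }Z\text{ and }Z'\}.
\]
By Lemmas~\ref{lem:integer} and~\ref{lem:dudley}, $\varphi$ is locally constant. Lemma~\ref{lem:adjacent}, applied with $s=hgh^{-1}$, then shows that $\Omega$ is open. It contains the identity. If $h\in\Omega$ and $hO\neq O$, then
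\[
d_O(Z,Z')\le d_O(Z,hO)+d_O(hO,Z')\leq2\kappa,
\]
a contradiction. So the stabilizer of $O$ contains $\Omega$, and it is open.

The stabilizer of $Z$ is conjugate to that of $O$, so their intersection is open. It preserves the finite set $O\cup Z\subseteq\partial\bbX$, which has at least three points, so it is bounded.
\end{proof}

\section{The three types of actions}\label{sec:loc}

We now prove Theorem~\ref{thm:loc}, except for its last sentence. It is convenient to let $G=\Homeo^+(\Sigma)$ act through $\Map(\Sigma)$. We use the following subgroups:
\begin{itemize}
\item $G_c$ consists of the compactly supported homeomorphisms, and $N_x$ of those which are the identity near the end $x$;
\item $P$ consists of the homeomorphisms that fix every end, and $P(S)$ of the elements of $P$ supported on a subsurface $S$;
\item for a clopen set $U\subseteq E$, the group $P_U$ consists of the elements of $P$ which are the identity near every end of $E\setminus U$.
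\end{itemize}
Each $P_U$ is normal in $P$. We have $P_U\cap P_{U'}=P_{U\cap U'}$ and $P_\emptyset=G_c$.

\subsection{Cutting pure homeomorphisms along a curve}

The next lemma uses the flux homomorphisms of Aramayona, Patel and Vlamis \cite[Section~3]{APV}.

\begin{lemma}\label{lem:cut}
Let $\gamma$ be a separating curve with closed sides $S$ and $S'$, and let $f\in[P,P]$. The symmetric difference of $S$ and $f(S)$ is relatively compact. Let $K$ be a compact connected subsurface whose interior contains its closure, as well as $\gamma$ and $f(\gamma)$. Then there is $k\in G_c$, supported on $K$, with $k(S)=f(S)$ and $k_{|\gamma}=f_{|\gamma}$. In particular
\[
[P,P]\subseteq G_c\,P(S)\,P(S').
\]
\end{lemma}

\begin{proof}
For any $f\in P$, the surfaces $S$ and $f(S)$ have the same ends, so they agree outside a compact set. For $K$ as in the statement, let $\tau(f)=\chi(K\cap f(S))-\chi(K\cap S)$. By additivity of the Euler characteristic this does not depend on $K$, and it follows that $\tau\colon P\to\bbZ$ is a homomorphism. So $\tau$ vanishes on $[P,P]$.

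The connected surfaces $K\cap S$ and $K\cap f(S)$ contain the same components of $\partial K$. When $\tau(f)=0$ they have the same genus, and so do their complements in $K$. The classification of compact surfaces now provides $k$. Finally $k^{-1}f$ is the identity on $\gamma$ and preserves both sides, so it belongs to $P(S)P(S')$.
\end{proof}

\subsection{Localizing an action}

\begin{prop}\label{prop:types}
Every nonelementary action of $\Map(\Sigma)$ is of exactly one of the three types of Theorem~\ref{thm:loc}. Actions of subsurface type are coarsely continuous. Actions of germ type are not, and their end is unique and fixed by $\Map(\Sigma)$.
\end{prop}

\begin{proof}
Let $R\subseteq G$ be the kernel of the action on $\Lambda(G)$.

Suppose first that $G_c$ is nonelementary. Then two independent loxodromic elements are supported on a connected subsurface $K$ of finite type. The homeomorphisms which are the identity on $K$ commute with both, so they fix four boundary points and form a bounded subgroup. If $K$ were displaceable, this subgroup would contain conjugates of our loxodromic elements. So $K$ is nondisplaceable, and the action is of subsurface type.

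By Lemma~\ref{lem:hyp} we may now assume that $G_c\subseteq R$. We may also assume that $P$ is nonelementary, as otherwise the action is of endspace type. Let $\mathcal U$ be the set of all clopen sets $U\subseteq E$ such that $P_U$ is nonelementary. It is closed under enlargement and does not contain $\emptyset$. It is closed under intersection by Lemma~\ref{lem:hyp}. If neither $U$ nor $E\setminus U$ belonged to $\mathcal U$, then $P_U$ and $P_{E\setminus U}$ would lie in $R$. By Lemma~\ref{lem:cut} so would $[P,P]$, contrary to Lemma~\ref{lem:hyp}. Hence $\mathcal U$ is an ultrafilter, that is, the set of clopen neighborhoods of some end $x$.

Let $h\in N_x$. There is $U\in\mathcal U$ such that $h$ is the identity near every end of $U$. For $a\in P_U$, both $h$ and $a$ preserve $U$ and its complement, and $a$ is the identity near the complement. So $[h,a]$ is the identity near every end, that is, $[h,a]\in G_c\subseteq R$. By Lemma~\ref{lem:hyp}, $h$ fixes $\Lambda(P_U)=\Lambda(G)$ pointwise. Thus $N_x\subseteq R$, and the action is of germ type.

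Now consider any action of germ type, with end $x$, and let $S$ be a neighborhood of $x$ bounded by one curve. Both $G_c$ and $P(S')$ lie in the bounded group $N_x$, whereas $[P,P]$ is unbounded. By Lemma~\ref{lem:cut}, $P(S)$ is unbounded. As $S$ can be taken disjoint from any compact set, the action is not coarsely continuous. For the same reason $N_y$ is unbounded for every end $y\neq x$. So $x$ is unique, and hence fixed by $G$.

Actions of subsurface type have a bounded open subgroup by definition. For these actions $P$ is nonelementary, because a class supported on a finite-type subsurface has a power in $P$. So the three types are mutually exclusive.
\end{proof}

\section{Surfaces with stable maximal ends}\label{sec:ends}

\subsection{Statement and proof of the main theorems}

\begin{prop}\label{prop:ends}
If all maximal ends of $\Sigma$ are stable, then $\Map(\Sigma)$ has no nonelementary action of endspace type.
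\end{prop}

Together with Proposition~\ref{prop:types}, this proves Theorem~\ref{thm:loc}. Theorem~\ref{thm:main} then follows.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
If $\Sigma$ has a nondisplaceable subsurface of finite type, enlarge it to a connected one $K$ that supports a pseudo-Anosov mapping class. By \cite[Theorem~1(1)]{HQR}, there is a continuous nonelementary action for which this class is WWPD.

Conversely, a nonelementary action which is continuous is coarsely continuous. By Theorem~\ref{thm:ac}, so is a nonelementary action with a WWPD element. Such an action is not of germ type. If $\Sigma$ had no nondisplaceable subsurface of finite type, it could not be of subsurface type either. Nor could it be of endspace type, by Lemma~\ref{lem:stable} and Proposition~\ref{prop:ends}. This would contradict Proposition~\ref{prop:types}.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:ends}}

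Assume that all maximal ends are stable, and suppose that we are given a nonelementary action of endspace type. Then $\PMap(\Sigma)$ lies in the kernel $R$ of the action on the limit set. We apply the vocabulary of Section~\ref{sec:background} to subgroups of $\calh=\Map(\Sigma)/\PMap(\Sigma)$ by taking their preimages.

For a finite set $T\subseteq E$, let $L_T\subseteq\calh$ be the group of homeomorphisms of $E$ which are the identity near $T$. We will show that $L_T$ is nonelementary for the set $T$ of Lemma~\ref{lem:displace}, and derive a contradiction. The use of bounded generation and commuting conjugates is in the spirit of \cite{BFG}. Decompositions like the one in the first step appear in \cite{MT,BDR}.

\paragraph*{Step 1: Ends with a finite orbit.}

\begin{lemma}\label{lem:finite}
The group $L_F$ is nonelementary.
\end{lemma}

\begin{proof}
The pointwise stabilizer $\calh^0$ of $F$ is normal and of finite index in $\calh$, so it is nonelementary. For $x\in F$, the group $L_{\{x\}}\cap\calh^0$ is normal in $\calh^0$. By Lemma~\ref{lem:hyp}, it suffices to rule out that one of these groups acts trivially on the limit set. Suppose that this happens for $x$, which is then not isolated.

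Let $V$ be a stable neighborhood of $x$ with $V\cap F=\{x\}$. Copies of clopen subsets of $V$ that avoid $x$ still avoid $x$. So we can write $V\setminus\{x\}$ as a disjoint union of clopen sets $B_n$ converging to $x$, such that $B_{n+1}$ contains a copy of $B_n$. For $I\subseteq\bbN$, let $B_I=\bigcup_{n\in I}B_n$. Let $D_I\subseteq\calh^0$ be the group of elements which are the identity on $B_n$ for all but finitely many $n\in I$.

Let $I,J$ be disjoint and infinite. Choose an injection $j\colon I\to J$ with $j(n)>n$, and swap each $B_n$ with a copy of it in $B_{j(n)}$. As the $B_n$ converge to $x$, this defines an element $t\in\calh^0$ such that
\begin{equation}\label{eq:conj}
t \text{ is the identity outside } B_I\cup B_J,\qquad t(B_I)\subseteq B_J,\qquad D_J\subseteq tD_It^{-1}.
\end{equation}

Fix a partition $\bbN=I_1\sqcup I_2\sqcup I_3$ into infinite sets, and write $D_i=D_{I_i}$. We claim that
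\begin{equation}\label{eq:gen}
\calh^0=(D_1D_2)^3.
\end{equation}
Let $h\in\calh^0$. The sets $h(B_n)$ are compact, avoid $x$ and converge to $x$. So there is an infinite set $J\subseteq I_3$ such that $h(B_n)\subseteq V\setminus B_m$ for all distinct $n,m\in J$. Partition $J$ into infinite sets $J_1,J_2,J_3$. Let $s$ be given by \eqref{eq:conj} with $s(B_{J_1})\subseteq B_{J_3}$. Let $s'$ swap $s(B_n)$ with $h(B_n)$ by means of $hs^{-1}$, for all $n\in J_1$. Then $s's$ belongs to $D_{J_2}$ and agrees with $h$ on $B_{J_1}$. Hence $h\in D_{J_2}D_{J_1}$. By \eqref{eq:conj} we have $D_{J_2}\subseteq D_1D_2D_1$ and $D_{J_1}\subseteq D_2D_1D_2$, which proves the claim.

By \eqref{eq:conj}, each $D_i$ contains a conjugate of each of the others. By \eqref{eq:gen}, they are therefore all unbounded. Commutators of elements of $D_1$ and $D_{I_2\cup I_3}$ are the identity near $x$, so these two groups commute modulo $R$. As the second contains a conjugate of the first, $D_1$ is elementary. So is $D_2$.

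The group $D_1\cap D_2=D_{I_1\cup I_2}$ contains a conjugate of $D_3$, hence of $D_1$. Thus $|\Phi(D_1\cap D_2)|\leq|\Phi(D_1)|\le2$. Since $\Phi(D_1)\subseteq\Phi(D_1\cap D_2)$, these two sets are equal, and likewise for $D_2$. By \eqref{eq:gen}, the finite nonempty set $\Phi(D_1)=\Phi(D_2)$ is $\calh^0$-invariant, a contradiction.
\end{proof}

\paragraph*{Step 2: Ends with an infinite orbit.}

\begin{lemma}\label{lem:infinite}
Let $T\subseteq E$ be finite, and let $y\notin T$ have an infinite orbit. If $L_T$ is nonelementary, then so is $L_{T\cup\{y\}}$.
\end{lemma}

\begin{proof}
Let $\Omega=\calh y\setminus T$. Using swaps, one sees that $L_T$ acts transitively on the subsets of $\Omega$ of any given finite cardinality.

We first show that $L_{T\cup\Delta}$ is unbounded for every three-element set $\Delta\subseteq\Omega$. Fix pairwise disjoint three-element sets $\Delta_0,\dots,\Delta_5\subseteq\Omega$, and elements $t_i\in L_T$ with $t_i\Delta_0=\Delta_i$. Let $h\in L_T$. The set $h\Delta_0$ avoids two of these sets, say $\Delta_i$ and $\Delta_j$. Let $k$ swap a small neighborhood of $\Delta_i$ with its image under $ht_i^{-1}$, by means of this map. Then $k\in L_{T\cup\Delta_j}$ and $k^{-1}ht_i^{-1}\in L_{T\cup\Delta_i}$. Therefore
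\[
L_T=\bigcup_{i,j}L_{T\cup\Delta_j}\,L_{T\cup\Delta_i}\,t_i .
\]
The groups $L_{T\cup\Delta}$ are all conjugate, so they are all unbounded.

Suppose that $L_{T\cup\{y\}}$ is elementary. As it is unbounded, the union of the sets $\Phi(L_{T\cup\{z\}})$ over $z\in\Omega$ is nonempty. It is $L_T$-invariant, hence infinite. So there is a three-element set $\Delta\subseteq\Omega$ such that the union over $z\in\Delta$ has at least three points. They all belong to $\Phi(L_{T\cup\Delta})$, so $L_{T\cup\Delta}$ is bounded, a contradiction.
\end{proof}

\paragraph*{Conclusion.}

\begin{proof}[Proof of Proposition~\ref{prop:ends}]
Let $T$ be given by Lemma~\ref{lem:displace}. By Lemmas~\ref{lem:finite} and~\ref{lem:infinite}, $L_T$ is nonelementary. So it has a nonelementary subgroup generated by two elements, and this subgroup is supported on a clopen set $A\subseteq E\setminus T$. Conjugating it by the swap of $A$ with a disjoint copy, we get two commuting nonelementary subgroups of $\calh$. This contradicts Lemma~\ref{lem:hyp}.
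\end{proof}

\section{Applications}\label{sec:app}

\subsection{Acylindrically hyperbolic quotients}

\begin{proof}[Proof of Corollary~\ref{cor:ah}]
If $\Sigma$ has finite genus, then it is the complement of $E$ in a closed surface $S$, and its homeomorphisms extend to $S$. In positive genus, $\Map(\Sigma)$ surjects onto $\Map(S)$. If $S$ is a sphere and $|F|\geq4$, it surjects onto a finite-index subgroup of $\Map(S\setminus F)$; recall that $F$ is finite. These groups are acylindrically hyperbolic, see \cite[Section~8]{Osi}.

Conversely, let $Q$ be a quotient of $\Map(\Sigma)$ with a nonelementary acylindrical action on a hyperbolic space. Let $R\subseteq\Map(\Sigma)$ be the kernel of the action on the limit set. Loxodromic elements of $Q$ are WPD, so their pairs of fixed points have virtually cyclic stabilizers, and their lifts are WWPD \cite[Corollaries~2.4 and~2.5]{HM}. The common stabilizer in $Q$ of two distinct such pairs is finite. By density of the pairs, each of its elements that moves a point of the limit set also moves some pair. So $R$ contains the common stabilizer in $\Map(\Sigma)$ of finitely many pairs, and $R$ is open by Theorem~\ref{thm:ac}.

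Fix a compact connected subsurface $K_0$ such that $R$ contains all classes which are the identity on $K_0$. By Theorem~\ref{thm:loc}, the action is of subsurface type. Hence the group $\Map_c$ of compactly supported classes is nonelementary.

If the genus is infinite, then $R$ contains a Dehn twist about a nonseparating curve. Being normal, it contains all of them. They generate $\Map_c$ \cite[Section~4.4]{FM}, a contradiction.

It remains to exclude the case where $\Sigma=S^2\setminus E$ and $|F|\leq3$. Call a clopen subset of $E$ \emph{small} if some homeomorphism maps it into the set of ends of one component of $\Sigma\setminus K_0$. In a planar surface, two curves that induce the same partition of $E$ differ by a homeomorphism. So $R$ contains the twist about every curve that encloses a small set. Call a compact subsurface $K$ \emph{fine} if $S^2\setminus K$ consists of at least five discs $D_i$, each meeting $E$ in a nonempty small set $U_i$. Fine subsurfaces exhaust $\Sigma$.

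If $U$ is a union of sets $U_i$, let $M_U(K)\subseteq\Map(K)$ be the kernel of the map that fills in the corresponding discs. By the Birman exact sequence \cite[Section~4.2]{FM}, $M_{U_j}(K)$ is the group of pushes of $D_j$, isomorphic to the fundamental group of the unit tangent bundle of $K\cup D_j$. Filling in the discs one at a time shows that $M_U(K)$ is the product of the groups $M_{U_j}(K)$ with $U_j\subseteq U$. For $i\neq j$, the subgroup $M_{U_i}(K)\cap M_{U_j}(K)$ is normally generated in $M_{U_j}(K)$ by a push of $D_j$ around $D_i$. Such a push is a product of twists about $\partial D_i$, $\partial D_j$ and a curve enclosing $U_i\cup U_j$. So if $U_i\cup U_j$ is small, the normal subgroups $M_{U_i}(K)$ and $M_{U_j}(K)$ commute modulo $R$.

Let $M_U\subseteq\Map_c$ be the increasing union of the images of the groups $M_U(K)$. It is normal in $\Map_c$, and $tM_Ut^{-1}=M_{tU}$ for $t\in\Map(\Sigma)$. An end $y\notin F$ has two points of its orbit in the same component of $\Sigma\setminus K_0$. So every small enough clopen neighborhood $U$ of $y$ has a translate $tU$, disjoint from $U$, with $U\cup tU$ small. Then $M_U$ commutes modulo $R$ with one of its conjugates, and $M_U\subseteq R$ by Lemma~\ref{lem:hyp}. By compactness, $M_U\subseteq R$ for every clopen set $U$ disjoint from $F$.

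Take a fine subsurface $K$ such that $\Map(K)$ acts nonelementarily. As $|F|\le3$, there is a union $U$ of all but three of the $U_i$ which avoids $F$. The quotient $\Map(K)/M_U(K)$ is the mapping class group of a pair of pants, which is abelian. So $\Map(K)$ commutes with itself modulo $R$, contrary to Lemma~\ref{lem:hyp}.
\end{proof}

\subsection{Actions on simplicial trees}

\begin{proof}[Proof of Corollary~\ref{cor:tree}]
After subdividing, we can assume that there are no inversions. A bounded group of automorphisms of a tree fixes a point. So by Theorem~\ref{thm:loc}, it suffices to exclude the subsurface type and the germ type.

For the subsurface type we recall the argument of \cite{CV}. There would be a compact connected subsurface $K$ of genus at least two such that $\Map(K)$ acts nonelementarily. Its boundary twists are central, hence elliptic. It is generated by them and by finitely many twists about nonseparating curves that pairwise meet at most once \cite[Section~4.4]{FM}. All nonseparating twists are conjugate. If they are loxodromic, they share an axis, because the graph of nonseparating curves of $K$ is connected. If they are elliptic, any two generators have a common fixed point. Otherwise their product would be loxodromic, its cube would commute with both, and both would fix its axis pointwise. By Helly's property $\Map(K)$ then fixes a point. In both cases its action is elementary.

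Now suppose that the action is of germ type with end $x$, and use the notation of Section~\ref{sec:loc}. The group $N_x$ is normal and bounded. We will show that every $f\in[P,P]$ is elliptic, contrary to Lemma~\ref{lem:hyp}.

First consider an infinite product $u=\prod_nv_n$, where the $v_n\in N_x$ move pairwise disjoint sets of points and these sets converge to $x$. We claim that $u$ is elliptic. Otherwise the abelian group of all products $\prod_nv_n^{m_n}$ acts by translations on the axis of $u$. This gives a nonzero homomorphism $\bbZ^{\bbN}\to\bbZ$ that vanishes on finitely supported sequences. By Specker's theorem \cite{Spe}, there is no such homomorphism.

Using Lemma~\ref{lem:cut}, we inductively choose a basis of neighborhoods $S_0\supseteq S_1\supseteq\cdots$ of $x$, each bounded by one curve, and homeomorphisms $k_n$ that agree with $f$ on $\partial S_n$, for $n\geq1$. By taking each $S_n$ small enough, we can arrange that $k_n$ is supported on a compact subsurface $K_n\subseteq S_{n-1}\setminus S_{n+1}$ that contains $\partial S_n$, and that the $K_n$ are pairwise disjoint. Then $(\prod_nk_n)^{-1}f$ preserves every $S_n$ with $n\geq1$, and is the identity on its boundary. So it can be written as $b_0\prod_{n\geq1}b_n$, where $b_0\in N_x$ and $b_n$ is supported between $\partial S_n$ and $\partial S_{n+1}$.

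In the list $k_1,b_1,k_2,b_2,\dots$, nonconsecutive terms move disjoint sets of points. For $1\le i\le4$, let $u_i$ be the product of the terms whose position is congruent to $i$ modulo $4$. The claim applies to every $u_i$. After grouping consecutive terms, it also applies to every $u_iu_j$. Finitely many elliptic elements with elliptic pairwise products have a common fixed point \cite[I.6.5]{Ser}. Hence $\langle u_1,\dots,u_4\rangle N_x$ is a bounded subgroup. It contains $f=u_1u_3b_0u_2u_4$, so $f$ is elliptic.
\end{proof}

\footnotesize
\begin{thebibliography}{CCMT15}

\bibitem[APV20]{APV} J.~Aramayona, P.~Patel and N.~G. Vlamis. The first integral cohomology of pure mapping class groups. \emph{Int. Math. Res. Not.} 2020(22):8973--8996.

\bibitem[BFG22]{BFG} S.~Balasubramanya, F.~Fournier-Facio and A.~Genevois. Property (NL) for group actions on hyperbolic spaces. With an appendix by A.~Sisto. arXiv:2212.14292.

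\bibitem[BV26]{BV} A.~Bar-Natan and Y.~Verberne. Hyperbolicity of big mapping class groups. arXiv:2611.37535.

\bibitem[Bav16]{Bav} J.~Bavard. Hyperbolicit\'e du graphe des rayons et quasi-morphismes sur un gros groupe modulaire. \emph{Geom. Topol.} 20, 2016.

\bibitem[BG18]{BG} J.~Bavard and A.~Genevois. Big mapping class groups are not acylindrically hyperbolic. \emph{Math. Slovaca} 68, 2018.

\bibitem[BBF15]{BBF} M.~Bestvina, K.~Bromberg and K.~Fujiwara. Constructing group actions on quasi-trees and applications to mapping class groups. \emph{Publ. Math. IH\'ES} 122, 2015.

\bibitem[BBF16]{BBF2} M.~Bestvina, K.~Bromberg and K.~Fujiwara. Stable commutator length on mapping class groups. \emph{Ann. Inst. Fourier} 66, 2016.

\bibitem[BBFS19]{BBFS} M.~Bestvina, K.~Bromberg, K.~Fujiwara and A.~Sisto. Acylindrical actions on projection complexes. \emph{Enseign. Math.} 65, 2019. arXiv:1711.08722.

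\bibitem[BDR24]{BDR} M.~Bestvina, G.~Domat and K.~Rafi. Classification of stable surfaces with respect to automatic continuity. arXiv:2411.12927.

\bibitem[BC19]{BC} O.~Bogopolski and S.~M. Corson. Abstract homomorphisms from some topological groups to acylindrically hyperbolic groups. arXiv:1907.10166.

\bibitem[Bro81]{Bro} R.~Brooks. Some remarks on bounded cohomology. In \emph{Riemann surfaces and related topics}, Ann. of Math. Stud. 97, 1981.

\bibitem[CCMT15]{CCMT} P.-E. Caprace, Y.~Cornulier, N.~Monod and R.~Tessera. Amenable hyperbolic groups. \emph{J. Eur. Math. Soc.} 17, 2015.

\bibitem[CV96]{CV} M.~Culler and K.~Vogtmann. A group-theoretic criterion for property FA. \emph{Proc. Amer. Math. Soc.} 124, 1996.

\bibitem[DSU17]{DSU} T.~Das, D.~Simmons and M.~Urba\'nski. \emph{Geometry and dynamics in Gromov hyperbolic metric spaces}. Math. Surveys Monogr. 218, 2017.

\bibitem[Dom20]{Dom} G.~Domat. Big pure mapping class groups are never perfect. With an appendix with R.~Dickmann. arXiv:2007.14929.

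\bibitem[Dud61]{Dud} R.~M. Dudley. Continuity of homomorphisms. \emph{Duke Math. J.} 28, 1961.

\bibitem[FM12]{FM} B.~Farb and D.~Margalit. \emph{A primer on mapping class groups}. Princeton University Press, 2012.

\bibitem[HM19]{HM} M.~Handel and L.~Mosher. Second bounded cohomology and WWPD. arXiv:1901.01301.

\bibitem[HQR20]{HQR} C.~Horbez, Y.~Qing and K.~Rafi. Big mapping class groups with hyperbolic actions: classification and applications. arXiv:2005.00428.

\bibitem[MT24]{MT} J.~Malestein and J.~Tao. Self-similar surfaces: involutions and perfection. \emph{Michigan Math. J.} 74, 2024.

\bibitem[MR23]{MR} K.~Mann and K.~Rafi. Large-scale geometry of big mapping class groups. \emph{Geom. Topol.} 27, 2023.

\bibitem[MM99]{MM} H.~Masur and Y.~Minsky. Geometry of the complex of curves I: hyperbolicity. \emph{Invent. Math.} 138, 1999.

\bibitem[Osi16]{Osi} D.~Osin. Acylindrically hyperbolic groups. \emph{Trans. Amer. Math. Soc.} 368, 2016.

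\bibitem[Ric63]{Ric} I.~Richards. On the classification of noncompact surfaces. \emph{Trans. Amer. Math. Soc.} 106, 1963.

\bibitem[Ser80]{Ser} J.-P. Serre. \emph{Trees}. Springer, 1980.

\bibitem[Spe50]{Spe} E.~Specker. Additive Gruppen von Folgen ganzer Zahlen. \emph{Portugal. Math.} 9, 1950.

\bibitem[Vla24]{Vla} N.~G. Vlamis. Homeomorphism groups of telescoping 2-manifolds are strongly distorted. arXiv:2403.03887.

\end{thebibliography}

\end{document}
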